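\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Zh}{\widehat{\mathbb Z}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
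\newcommand{\cQ}{\mathcal Q}
\newcommand{\bK}{\mathbf K}
\newcommand{\gpd}{/\!/}

\begin{document}

\title{Twisted $K$-Theory Does Not Determine Chern-Simons Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Freed, Hopkins, and Teleman built the two-dimensional reduction of
Chern-Simons theory from twisted equivariant $K$-theory, and asked whether the
three-dimensional theory can be built in the same way. We show that it cannot be recovered
from the reduction. For every closed oriented hyperbolic 3-manifold~$M$ we find
arbitrarily many Chern-Simons theories, with finite gauge group, which take
distinct values on~$M$ although their twisted $K$-theories are equivalent as framed
$E_2$-ring spectra and their Verlinde bundles have the same $K$-theory classes in
every genus. On graph manifolds the ring spectrum does determine the
invariant. The equivalences are assembled one prime at a time from the Galois
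action on moduli spaces of curves.
\end{abstract}
\maketitle

A compact Lie group~$G$ and a level $\lambda\in H^4(BG;\ZZ)$ are the data for
three-dimensional Chern-Simons theory. In~\cite{FHT} Freed, Hopkins, and Teleman construct its
reduction along a circle for every compact~$G$, connected or not, by
pulling and pushing twisted $K$-theory classes over moduli stacks of flat
connections. The circle is assigned the Verlinde ring $K^{\tau+\dim G}_G(G)$. Their theory
contains much more than this ring. It assigns $K$-theory classes to families of
surfaces, and they observe that it refines to a theory over the $K$-theory
spectrum. They ask whether twisted $K$-theory also yields an \emph{a priori}
construction of the three-dimensional theory.

There is a good reason to hope so. The Verlinde ring forgets the associator and
the braiding of the modular category, but the ring \emph{spectrum} is made from
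them. It carries coherent actions of all the braid groups, and every closed
oriented 3-manifold is surgery on the closure of a braid. We will see that the ring spectrum
remembers the modular $S$- and $T$-matrices, and with them the Chern-Simons
invariant of every graph manifold (Proposition~\ref{graph}).

The main result of this paper is that it fails to determine the invariant of
\emph{every} hyperbolic manifold, even when supplemented by the $K$-theory classes
of the Verlinde bundles in all genera. We construct equivalences between the twisted
$K$-theories of $G=PSL_2(\FF_{p^2})$ at different levels (Theorem~\ref{A}).
Then we show that a given hyperbolic manifold separates as many of these levels as we
like, for suitable~$p$ (Theorem~\ref{B}). So no procedure which takes these
$K$-theoretic data as input produces Chern-Simons theory for all compact groups.
In this sense the question has a negative answer. The examples
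are finite groups, and we do not exclude a construction special to connected groups.

The closest earlier work is that of Mignard and Schauenburg~\cite{MS}, who found
inequivalent finite gauge theories with the same $S$- and $T$-matrices. Link
invariants separate their examples~\cite{B+,KMS}, and Luo and Tian~\cite{LT}
have examples which agree on all links with at most two components. The bijection
of simple objects which we use is the Galois permutation exploited in~\cite{MS}.
Our problem is to lift it from matrices to ring spectra, with all higher
coherences, when no equivalence of categories induces it. Realizations of
modular functors in $K$-theory are studied by Kriz and Lai~\cite{KL}.

The lift rests on a general theorem about finite gauge theories
(Theorem~\ref{local}). The absolute Galois group acts on them in two ways: on
the coefficients, and, following Drinfeld~\cite{Dr}, on the surfaces. An inertia
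group at a prime~$v$ changes the level under either action. We prove that neither change is
visible in $\ell$-adic $K$-theory for $\ell\neq v$. To handle $\ell=v$ we use the
Frobenius automorphism of~$G$ to trade a change of level at one set of primes for
a change at the complementary set. The use of Galois symmetry, and the assembly of an
integral equivalence from unrelated $\ell$-adic ones, follow Sullivan~\cite{Su}.
There is an analogy with Kessar's isotypies between Galois conjugate blocks~\cite{Ke}.

Section~\ref{s1} contains definitions and statements. In~\S\ref{s2} we reduce to one
prime at a time and treat graph manifolds. The Galois symmetry is the subject
of~\S\ref{s3}, and the equivalences are built in~\S\ref{s4}. In~\S\ref{s5} we
separate the theories by reducing the class of a hyperbolic manifold in algebraic
$K_3$ modulo primes. Related uses of $K_3$ occur in~\cite{CGZ,Liu}.

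\section{The $K$-Theoretic Reduction}\label{s1}

\subsection*{Finite gauge theory}

We recall the theory of~\cite{DW,FQ,F}, with coefficients in $\Qb\subset\CC$. Let $G$
be a finite group. A level in $H^4(BG;\ZZ)\cong H^3(BG;\CC^\times)$ is represented by a
normalized 3-cocycle~$\lambda$ with values in a group~$\mu_m$ of roots of
unity. We write cocycles additively, so that $a\lambda$ is defined for
$a\in\Zh$. Let $\cM_X$ be the groupoid of $G$-bundles on~$X$. Integration over a
mod~$m$ cycle of degree~$d$ on~$X$ transgresses $\lambda$ to a cocycle of
degree $3-d$ on~$\cM_X$. A closed connected oriented 3-manifold has the invariant
\begin{equation}\label{Z}
 Z_\lambda(M)=\frac1{|G|}\sum_{\rho\colon\pi_1M\to G}\langle\lambda,\rho_*[M]\rangle .
\end{equation}

On $\cM_{S^1}=G\gpd G$ the transgression is a gerbe~$\tau$. Let $\cC_\lambda$ be the
category of $\tau$-twisted vector bundles, so that $K_0(\cC_\lambda)=K^\tau_G(G)$.
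A simple object $x\in\Irr\cC_\lambda$ is supported on one conjugacy class. Its
dimension~$d_x$ is its rank times the size of that class. On a surface, a
fundamental chain identifies the pullbacks of the incoming and outgoing gerbes, and
push-pull defines a functor. The surfaces of genus zero make $\cC_\lambda$ a unitary modular
category, whose Reshetikhin-Turaev invariant is~\eqref{Z}. We write $\theta_x$
for the ribbon twists.

Let $\Sigma$ be a compact connected oriented surface with $n\ge0$ parametrized boundary
circles, labeled by simple objects $\mathbf x=(x_1,\dots,x_n)$. Push-pull gives a vector space
$V_\lambda(\Sigma;\mathbf x)$, on which the mapping class group~$\Gamma$ of~$\Sigma$
relative to its boundary acts through a finite quotient. A family of such
surfaces over a base~$B$ thus determines a flat vector bundle on~$B$, the \emph{Verlinde
bundle}. Its $K$-theory class is a matrix element of the push-pull map which~\cite[\S4]{FHT}
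attaches to the family.

The \emph{character} $f_x(g,h)$ of an object is the trace of~$h$ on its fiber
at~$g$, for commuting $g,h$. It is a section of the transgressed line bundle
on~$\cM_{S^1\times S^1}$. The characters of simple objects are a basis of sections,
in which the action of $SL_2(\ZZ)$ is given by the $S$- and $T$-matrices. If
$g,h$ generate a group of order prime to~$m$, then the line at $(g,h)$ is canonically trivial,
because that group has no higher cohomology with coefficients in~$\mu_m$. For
$\gamma\in\Gamma$ with mapping torus~$\Sigma_\gamma$,
\begin{equation}\label{trace}
 \tr\bigl(\gamma\mid V_\lambda(\Sigma;\mathbf x)\bigr)=
 \sum_{\rho\in\pi_0\cM_{\Sigma_\gamma}}\frac1{|\Aut\rho|}
 \Bigl\langle e_\lambda(\rho),\ \bigotimes_i f_{x_i}(\partial_i\rho)\Bigr\rangle .
\end{equation}
Here $\partial_i\rho$ is the restriction to the $i$th boundary torus, and $e_\lambda(\rho)$ is
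the exponentiated action.

\subsection*{The ring spectrum}

Let $\cO$ be the operad in groupoids of parenthesized ribbon braids, including
the nullary operation which deletes a strand. Its classifying spaces form the framed little
disks operad. Its algebras in categories are braided monoidal
categories with a balancing~\cite{SW,BHR}. Its algebras in modules over an
$E_\infty$-ring are called \emph{framed $E_2$-algebras}.

Algebraic $K$-theory is multiplicative~\cite{GGN}, so a modular category~$\cC$
over~$\Qb$ has a framed $E_2$-algebra $K(\cC)$ over $K(\Qb)$. Its topological $K$-theory is
\[
 \bK(\cC)=K(\cC)\otimes_{K(\Qb)}KU .
\]
This is a framed $E_2$-algebra over~$KU$, free as a module on the simple objects. For
$\cC=\cC_\lambda$ it is the twisted $K$-theory spectrum of $G\gpd G$, with its
push-pull operations in genus zero.

\begin{definition}\label{def}
A bijection $\phi\colon\Irr\cC_\lambda\to\Irr\cC_{\lambda'}$ is a \emph{$K$-equivalence} if
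\begin{enumerate}[\upshape(i)]
\item it is induced by an equivalence $\bK(\cC_\lambda)\simeq\bK(\cC_{\lambda'})$
of framed $E_2$-algebras over~$KU$; and
\item for all $\Sigma$ and~$\mathbf x$, and every family with fiber~$\Sigma$ over a
finite complex~$B$, the Verlinde bundles $V_\lambda(\Sigma;\mathbf x)$ and
$V_{\lambda'}(\Sigma;\phi\mathbf x)$ have the same class in $K^0(B)$.
\end{enumerate}
For a prime~$\ell$, it is an \emph{$\ell$-equivalence} if \textup{(i)} holds after extension
of scalars to the completion~$KU_\ell$ and \textup{(ii)} holds in $K^0(B)\otimes\ZZ_\ell$.
\end{definition}

\noindent
Both classes of bijections are closed under composition and inversion.

\subsection*{Results}

\begin{theorem}\label{A}
Let $p$ be an odd prime, $G=PSL_2(\FF_{p^2})$, and $N=(p^2+1)/2$. Suppose
$\lambda\in H^3(BG;\mu_N)$ and $u^2\equiv1\pmod N$. Then $\cC_\lambda$ and
$\cC_{u\lambda}$ are $K$-equivalent.
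\end{theorem}

\begin{theorem}\label{B}
Let $M$ be a closed connected oriented 3-manifold which is hyperbolic or, more generally, has a
representation $\pi_1M\to PSL_2(\CC)$ of nonzero volume. For every~$n$ there are a
prime~$p$ and levels $\lambda_1,\dots,\lambda_n$ for $PSL_2(\FF_{p^2})$ such that
the~$\cC_{\lambda_i}$ are all $K$-equivalent and the numbers $Z_{\lambda_i}(M)$ are distinct.
\end{theorem}

\begin{proposition}\label{graph}
Let $\cC,\cC'$ be unitary modular categories. An equivalence
$\bK(\cC)\simeq\bK(\cC')$ of framed $E_2$-algebras over~$KU$ which matches the simple
objects also matches the $S$- and $T$-matrices. If one exists, then $\cC$ and~$\cC'$ have the
same invariant on every closed oriented 3-manifold of zero simplicial volume.
\end{proposition}

\begin{corollary}
A closed connected oriented 3-manifold has zero simplicial volume if and only if
$K$-equivalent theories agree on all of its finite covers.
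\end{corollary}

\begin{proof}
One direction is Proposition~\ref{graph}. A manifold of positive simplicial volume has a
finite cover with a representation into $PSL_2(\CC)$ of nonzero volume, by a theorem of
Derbez, Liu, and Wang~\cite{DLW}. Apply Theorem~\ref{B} to that cover.
\end{proof}

\subsection*{Remarks}
\begin{itemize}
\item The first case of Theorem~\ref{A} with $u\ne\pm1$ is $p=13$, $N=85$, $u=16$.
\item In genus zero our comparison includes all higher coherences. In
higher genus it is a comparison of $K$-theory classes, for families with parametrized
boundary. We do not prove that these equalities extend to a coherent
equivalence of functors on the whole bordism $\infty$-category.
\end{itemize}

\section{One Prime at a Time}\label{s2}

\subsection*{\'Etale algebras}

An algebra~$A$ over an $E_\infty$-ring~$\Lambda$ is \emph{\'etale} if $\pi_0A$ is
\'etale over~$\pi_0\Lambda$ and $\pi_*A=\pi_0A\otimes_{\pi_0\Lambda}\pi_*\Lambda$.

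\begin{lemma}\label{etale}
Let $A,A'$ be framed $E_2$-algebras over~$\Lambda$.
\begin{enumerate}[\upshape(i)]
\item If both are \'etale, then an isomorphism $\pi_0A\cong\pi_0A'$ of
$\pi_0\Lambda$-algebras lifts to an equivalence, uniquely up to a contractible space of choices.
\item A decomposition of $\pi_0A$ as a product of two rings lifts to a
decomposition of~$A$ as a product of framed $E_2$-algebras.
\end{enumerate}
\end{lemma}

\begin{proof}
First forget the framing. Then (i) is Lurie's theorem that $\pi_0$ is an equivalence from \'etale
$E_2$-algebras over~$\Lambda$ to \'etale $\pi_0\Lambda$-algebras~\cite[\S7.5]{HA}. For~(ii),
an idempotent endomorphism of the unit splits the $\Lambda$-linear monoidal $\infty$-category of
$A$-modules as a product. Take endomorphisms of the unit in each factor. This splitting is
natural in the algebra and the idempotent.

Framed $E_2$-algebras are the homotopy fixed points of an action of $SO(2)$ on
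$E_2$-algebras~\cite[\S5.4.2]{HA}. As $SO(2)$ is connected, it acts trivially on the data
prescribed on~$\pi_0$. So both statements pass to homotopy fixed points.
\end{proof}

\begin{lemma}\label{fracture}
A bijection which is an $\ell$-equivalence for every prime~$\ell$ is a $K$-equivalence.
\end{lemma}

\begin{proof}
Condition~(ii) holds because $K^0(B)$ is finitely generated. For~(i) let $A,A'$ be the
two algebras and set $\widehat{KU}=\prod_\ell KU_\ell$. As $A$ is a finite free module, it is the
homotopy pullback of its extensions of scalars along
\[
 KU_\QQ\longrightarrow\widehat{KU}_\QQ\longleftarrow\widehat{KU},
\]
and so is~$A'$. Over $\widehat{KU}$ we have the product of the $\ell$-adic equivalences.
In particular, the bijection~$\phi$ induces a ring isomorphism. The rational fusion ring is a
product of number fields, so both algebras are \'etale over~$KU_\QQ$ and
over~$\widehat{KU}_\QQ$. By Lemma~\ref{etale}(i), $\phi$ lifts to an equivalence
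over~$KU_\QQ$, and the two equivalences become homotopic over~$\widehat{KU}_\QQ$.
Take the pullback.
\end{proof}

\subsection*{Graph manifolds}

\begin{proof}[Proof of Proposition~\ref{graph}]
Put $A=\bK(\cC)$ and $R=K_0(\cC)$. The circle of unary operations defines a loop in
$\End_{KU}(A)$. Lemma~\ref{etale}(i) identifies $A_\QQ$ canonically with the
$E_\infty$-algebra $R\otimes KU_\QQ$, on which the circle acts trivially. So the loop has a
canonical rational null homotopy. The loop and the null homotopy define an element
\[
 \Theta\in\End(R)\otimes\pi_2(KU;\QQ/\ZZ)
\]
which depends only on the framed $E_2$-algebra~$A$.

The same construction applies to $K(\cC)$ over $K(\Qb)$. By the uniqueness in
Lemma~\ref{etale}(i), the resulting element maps to~$\Theta$. Now the loop is
$\diag(\theta_x)\in\End(R)\otimes K_1(\Qb)$. Since $K_2(\Qb)=0$, the group
$K_2(\Qb;\QQ/\ZZ)$ is the group of roots of unity in $K_1(\Qb)$, and it maps isomorphically
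to $\pi_2(KU;\QQ/\ZZ)$~\cite{S1,S2}. Hence $\Theta$ determines the
twists~$\theta_x$. In a unitary category the~$d_x$ are the Frobenius-Perron dimensions, and the
balancing formula expresses~$S$ in terms of fusion rules, dimensions, and twists.

The rest is standard. A manifold of zero simplicial volume is a connected sum of graph
manifolds, and a graph manifold is glued along tori from solid tori and products of a
pair of pants with a circle. Its invariant is a contraction of unit vectors,
fusion coefficients, and words in $S$ and~$T$. The framing correction and the factor for a
connected sum are also determined by $S$ and~$T$.
\end{proof}

\section{Galois Symmetry}\label{s3}

\subsection*{Overview}

In this section $G$ is any finite group. Let $\chi\colon\Gal(\Qb/\QQ)\to\Zh^\times$ be the
cyclotomic character. Throughout, $a=(a_v)$ is an element of
$\Zh^\times=\prod_v\ZZ_v^\times$ with $a_v=1$ for all but finitely many primes~$v$. We define two bijections
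\[
 C_a,\,P_a\colon\Irr\cC_\lambda\longrightarrow\Irr\cC_{a\lambda}.
\]

The first is conjugation of coefficients by any~$\sigma$ with $\chi(\sigma)=a$. It depends only
on~$a$, since characters are sums of roots of unity.

The second is pullback along the automorphism $g\mapsto g^a$ of $G\gpd G$. To define it on
twisted bundles, regard $G\gpd G$ as the groupoid of $G$-bundles on the profinite circle~$B\Zh$,
with generating loop~$c$. The mod~$m$ cycles $c^a$ and $a\cdot c$ are
homologous. The space of homologies between them is contractible, because
$H_k(\Zh;\ZZ/m)=0$ for $k\ge2$. So the pullback of the gerbe of~$\lambda$ is
canonically the gerbe of~$a\lambda$.

The operations $C_a$ and~$P_a$ commute with each other and are multiplicative in~$a$. Set
\[
 \psi_a=C_aP_a\colon\Irr\cC_\lambda\longrightarrow\Irr\cC_{a^2\lambda}.
\]
If $g=1$, or if $g,h$ generate a group of order prime to~$m$, then we are dealing with ordinary
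characters, and
\begin{equation}\label{psi}
 f_{\psi_ax}(g,h)=f_x(g^a,h^a).
\end{equation}

\begin{theorem}\label{local}
The bijection~$\psi_a$ preserves the fusion rules and the $S$- and $T$-matrices. If
$a_\ell=1$, then $C_a$, $P_a$, and~$\psi_a$ are $\ell$-equivalences.
\end{theorem}

\noindent
The first assertion is the symmetry used in~\cite{MS}, and we recover it along the way. By
multiplicativity it is enough to prove the second for $a\in\ZZ_v^\times$ with $v\ne\ell$. Then
$a=\chi(\sigma)$ for some $\sigma$ in an inertia group $I_v\subset\Gal(\Qb/\QQ)$.

We use the following consequence of the transfer to a Sylow subgroup.

\begin{lemma}\label{sylow}
Two representations of a finite group~$H$ whose characters agree on elements of
$\ell$-power order have the same class in the $\ell$-adic $K$-theory of~$BH$. \qed
\end{lemma}

\subsection*{The action on coefficients}

\begin{proof}[Proof of Theorem~\ref{local} for $C_a$]
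Conjugation by~$\sigma$ identifies $K(\cC_{a\lambda})$ with the extension of scalars of
$K(\cC_\lambda)$ along $\sigma\colon K(\Qb)\to K(\Qb)$. By Suslin's theorems~\cite{S1,S2}, the
$\ell$-completion of $K(\Qb)$ is the connective cover of~$KU_\ell$. So $\sigma$ induces an
$E_\infty$-automorphism of~$KU_\ell$, which acts on~$\pi_2$ by $a_\ell=1$. By the
Goerss-Hopkins-Miller theorem~\cite{GH}, the space of $E_\infty$-automorphisms of~$KU_\ell$ is the
discrete group~$\ZZ_\ell^\times$, detected on~$\pi_2$. Our automorphism is therefore homotopic to the
identity, which proves~(i) of Definition~\ref{def}.

The representation $V_{a\lambda}(\Sigma;C_a\mathbf x)$ is the $\sigma$-conjugate of
$V_\lambda(\Sigma;\mathbf x)$. As $\sigma$ fixes the roots of unity of $\ell$-power order,
(ii)~follows from Lemma~\ref{sylow}.
\end{proof}

\subsection*{The action on surfaces}

An element $\sigma\in\Gal(\Qb/\QQ)$ determines a pair $(a,f)$ in the
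Grothendieck-Teichm\"uller group~\cite{Dr,I}. Here $a=\chi(\sigma)$, and $f$ lies in the commutator
subgroup of the free profinite group on two letters. The pair acts on the profinite
completion~$\widehat\cO$ by an automorphism of operads which fixes all objects~\cite{Dr,BHR}. It
raises the twist to the power~$a$, sends the braiding~$\beta$ to $\beta(\beta^2)^{(a-1)/2}$, and
multiplies the associator by $f(\beta_{12}^2,\beta_{23}^2)$.

The action of~$\cO$ on~$\cC_\lambda$ factors through an operad in finite groupoids,
so it extends to~$\widehat\cO$. Pulling it back by~$\sigma$ gives a new balanced braided
structure~$\cC_\lambda^\sigma$ on the same category, with the same tensor product functor.

For $n\ge1$ and $2g-2+n>0$, let $\cN$ be the moduli stack over~$\ZZ$ of smooth curves of genus~$g$ with
$n$~marked points and a nonzero tangent vector at each. Then $\cN(\CC)\simeq B\Gamma$. A lift
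of~$\sigma$ to $\pi_1(\cN_\QQ)$ acts by conjugation on $\widehat\Gamma=\pi_1(\cN_{\Qb})$, and we denote this
automorphism by~$\sigma$ as well.

\begin{lemma}\label{transport}
Let $a=\chi(\sigma)$.
\begin{enumerate}[\upshape(i)]
\item $P_a$ is induced by an equivalence of balanced braided categories
$\cC_\lambda\to\cC_{a\lambda}^\sigma$.
\item For $(g,n)$ as above there is an isomorphism
$V_\lambda(\Sigma;\mathbf x)\to V_{a\lambda}(\Sigma;P_a\mathbf x)$ which carries the action
of $\gamma\in\widehat\Gamma$ to that of~$\sigma(\gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Sigma$ be a connected surface with nonempty boundary. Let $\Pi$ be the profinite completion of its
fundamental groupoid, with a basepoint on each boundary circle, and let $c_i$ be the boundary loops.
The push-pull functor of~$\Sigma$ is built from the groupoid of $G$-bundles on~$\Pi$, the restriction
maps to the~$c_i$, and a mod~$m$ 2-chain on~$\Pi$ whose boundary is the signed sum of the~$c_i$.
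The vertex groups of~$\Pi$ are free profinite, so $H_k(\Pi;\ZZ/m)=0$ for $k\ge2$, and
the space of such chains is contractible.

Suppose $s$ is an automorphism of~$\Pi$ with $s(c_i)=c_i^a$ for all~$i$. Use the canonical
homologies $c_i^a\sim a\cdot c_i$. Then $s$ carries a fundamental chain to a chain with the same
boundary as $a$~times a fundamental chain. By contractibility the two are canonically identified.
Hence pullback along $\rho\mapsto\rho\circ s$ identifies the push-pull functor at level~$\lambda$ with
that at level~$a\lambda$, and it is $P_a$ on each boundary circle. It carries the action of a mapping
class~$\gamma$ to that of $s\gamma s^{-1}$. If automorphisms~$s$ are chosen compatibly with gluing of
surfaces, then these identifications are compatible with gluing, again by contractibility.

For~(ii), the group $\pi_1(\cN_\QQ)$ acts on the fundamental groupoid of the punctured
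universal curve, based at the given tangent vectors. It acts on the boundary loops through~$\chi$. Take
for~$s$ the chosen lift of~$\sigma$.

For~(i) we express everything in terms of the operad. An object $W\in\cO(n)$ is a parenthesized word,
and it corresponds to a disk with $n$~holes. Introduce an extra letter~$*$. Let $W_0=(W*)$, and let
$W_i$ be obtained from~$W$ by replacing the letter~$i$ by~$(i*)$. The groupoid $\Pi_W$ of the
holed disk has objects $W_0,\dots,W_n$. Its morphisms are those morphisms of~$\widehat\cO(n+1)$ which become
the identity when the strand~$*$ is deleted, modulo twists of that strand. The boundary loops are
the double braidings with~$*$. A ribbon braid $\gamma\colon W\to W'$ acts by sending a path
$\alpha\colon W_i\to W_j$ to $\gamma_j\alpha\gamma_i^{-1}$, where $\gamma_i\colon W_i\to W_i'$ is obtained
from~$\gamma$ by operadic composition with the binary object. The gluing maps of holed disks are
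also given by operadic composition. Therefore the operad automorphism~$\sigma$ induces
automorphisms~$s_W$ of the~$\Pi_W$ which are compatible with gluing, raise boundary loops to the
power~$a$, and satisfy $s_{W'}\gamma=\sigma(\gamma)s_W$. This proves~(i).
\end{proof}

By~(i), $P_a$ preserves fusion rules and $\theta_{P_ax}^{\,a}=\theta_x$. The map~$C_a$
preserves fusion rules and raises twists to the power~$a$. Both preserve dimensions. So $\psi_a$
preserves fusion rules, twists, and dimensions, hence also~$S$. This is the first assertion of
Theorem~\ref{local}.

\subsection*{Inertia}

For a pro-object $X=\{X_\alpha\}$ of $\pi$-finite spaces, let $LX$ be the homotopy limit of the
$\ell$-completions $(X_\alpha)^\wedge_\ell$. The functor~$L$ preserves finite products. It sends maps
which induce isomorphisms on continuous $\FF_\ell$-cohomology to equivalences. For a single
$\pi$-finite space, $X\to LX$ is an $\FF_\ell$-homology equivalence. See~\cite{BK,Mo}.

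\begin{proof}[Proof of Theorem~\ref{local} for $P_a$]
Let $\sigma\in I_v$ with $v\neq\ell$.

\emph{The ring spectrum.} Put $\cC=\cC_{a\lambda}$. By Lemma~\ref{transport}(i) it suffices to show that
$\cC$ and~$\cC^\sigma$ define homotopic $\cO$-algebra structures on the module
$A=\bK(\cC)\otimes_{KU}KU_\ell$. Let $\cE$ be the endomorphism operad of~$A$, and let $\cQ$ be an
operad in finite groupoids through which $\cO$ acts on~$\cC$. The two structures are the composites
\[
 \cO\longrightarrow\widehat\cO\xrightarrow{\ 1\text{ or }\sigma\ }\widehat\cO
 \longrightarrow\cQ\longrightarrow\cE .
\]
Each space~$\cE(n)$ is a finite product of copies of $\ZZ_\ell\times BU^\wedge_\ell$, so it is local
with respect to $\FF_\ell$-homology. That localization preserves finite products. Hence the map of operads
$\cQ\to\cE$ extends over~$L\cQ$, and the two structures can be written as
\[
 \cO\longrightarrow L\widehat\cO\xrightarrow{\ 1\text{ or }L\sigma\ }L\widehat\cO
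 \longrightarrow L\cQ\longrightarrow\cE .
\]
It remains to show that $L\sigma$ is homotopic to the identity as a map of operads.

Let $\cO^{(\ell)}$ be the pro-$\ell$ completion of~$\cO$. A pure ribbon braid group is an iterated split
extension of finitely generated free groups, with trivial action on their abelianizations. These
extensions stay exact under both profinite and pro-$\ell$ completion. By the Hochschild-Serre spectral
sequence, both completions have the $\FF_\ell$-cohomology of the discrete group. Therefore
$L\widehat\cO\to L\cO^{(\ell)}$ is an equivalence of operads. It commutes with~$\sigma$.

The Galois action on the pro-$\ell$ fundamental groupoid of $\mathbb P^1\setminus\{0,1,\infty\}$, with
its standard tangential basepoints, is unramified away from~$\ell$~\cite{I}. Thus the pair $(a,f)$ has
pro-$\ell$ image $(1,1)$, and $\sigma$ is the identity on~$\cO^{(\ell)}$. So $L\sigma\simeq1$, as required.

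\emph{The Verlinde bundles.} Closed surfaces have no labels, so they are covered by the result for~$C_a$.
For the disk and the annulus $B\Gamma$ is a point or a circle. Only the rank matters there, and $P_a$ preserves
fusion rules. In the remaining cases Lemma~\ref{transport}(ii) applies. Let
$\kappa\colon\widehat\Gamma\to H$ be a finite quotient. Every class in the $\ell$-adic $K$-theory
of~$BH$ is pulled back from~$LBH$. So it suffices to show that $\kappa$ and~$\kappa\sigma$ induce
homotopic maps $B\Gamma\to LBH$.

Let $D$ be the strict henselization of~$\ZZ_v$. The stack~$\cN_D$ is the complement of a relative normal
crossing divisor in a smooth proper Deligne-Mumford stack over~$D$, namely a product of
$\mathbb P^1$-bundles over the moduli stack of stable pointed curves. By smooth and proper base change,
$\cN_{\Qb_v}\to\cN_D$ induces an isomorphism on $\FF_\ell$-cohomology. It therefore induces an equivalence after
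applying~$L$ to profinite \'etale homotopy types. The inertia element~$\sigma$ is an automorphism
of~$\cN_{\Qb_v}$ over~$\cN_D$, so it is homotopic to the identity on~$L\cN_{\Qb_v}$. Our two maps factor through
$L\cN_{\Qb_v}$ and differ by this automorphism.
\end{proof}

\section{The Groups $PSL_2(\FF_{p^2})$}\label{s4}

Theorem~\ref{local} says nothing at the primes where the level changes. For these we need a
symmetry of the group.

\subsection*{Frobenius}

Let $q=p^2$, $G=PSL_2(\FF_q)$, and $N=(q+1)/2$. Take $m=N$. We use the following classical facts. The order of~$G$ is
$q(q-1)N$, and $N$ is odd and prime to $q(q-1)$. There is a cyclic subgroup~$J$ of order~$N$, the nonsplit torus.
A nontrivial element is either conjugate into~$J$ or has a centralizer of order prime to~$N$. The
centralizer of a nontrivial unipotent element is a Sylow $p$-subgroup, isomorphic to $(\ZZ/p)^2$. A
noncyclic abelian subgroup is a Sylow $p$-subgroup or a Klein four-group. As $q\equiv1\pmod8$, there are two
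conjugacy classes of four-groups, each with normalizer the symmetric group on four letters.

Let $F$ be the automorphism of~$G$ which raises matrix entries to the power~$p$. Define
$b\in\Zh^\times$ by $b_v=p$ if $v$ divides $q^2-1$, and $b_v=1$ otherwise. Then
\begin{equation}\label{conj}
 F(h)\text{ is conjugate to }h^b\quad\text{for every }h\in G .
\end{equation}
Indeed, semisimple classes in $SL_2(\FF_q)$ are determined by the trace, and $\tr(h^p)=(\tr h)^p$. On an upper
triangular unipotent element with entry $z\neq0$, the map~$F$ multiplies~$z$ by the square~$z^{p-1}$.

Restriction from $H^3(BG;\mu_N)$ to $H^3(BJ;\mu_N)$ is injective, and the $p$th power map of~$J$ acts on the
latter by~$p^2$. So $F^*\lambda$ is cohomologous to $b^2\lambda=-\lambda$. Pullback by~$F$ is thus an
isomorphism of gauge theories $F^*\colon\cC_\lambda\to\cC_{b^2\lambda}$. In particular, it is an
$\ell$-equivalence for all~$\ell$. Define a permutation~$w$ of $\Irr\cC_\lambda$ by
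\begin{equation}\label{w}
 F^*=\psi_b\circ w .
\end{equation}
It preserves the fusion rules, $S$, and~$T$.

\begin{lemma}\label{chars}
Let $g,h\in G$ commute.
\begin{enumerate}[\upshape(i)]
\item If $g,h$ do not generate a Sylow $p$-subgroup, then $f_{wx}(g,h)=f_x(g,h)$.
\item If $g,h$ lie in a Sylow $p$-subgroup, then $f_{wx}(g,h)=f_x(Fg,Fh)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{psi} and~\eqref{w},
\begin{equation}\label{wchar}
 f_{wx}(g^b,h^b)=f_x(Fg,Fh)
\end{equation}
if $g=1$ or if $g,h$ generate a group of order prime to~$N$. Since $b_p=1$, this gives~(ii).

Together with~\eqref{conj} it gives~(i) for $g=1$. A pair which generates a cyclic group is in the
$SL_2(\ZZ)$-orbit of some $(1,h)$. As $w$ commutes with $SL_2(\ZZ)$, (i)~holds for all such pairs.

The pairs which generate a four-group form two conjugacy classes. One class meets $PSL_2(\FF_p)$, so $F$
preserves both. The power~$b$ fixes these pairs, and (i) follows from~\eqref{wchar}.
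\end{proof}

\begin{lemma}\label{wl}
If $\ell$ divides~$N$, then $w$ is an $\ell$-equivalence.
\end{lemma}

\begin{proof}
\emph{The ring spectrum.} The ring $R=K_0(\cC_\lambda)\otimes\ZZ_\ell$ is a finite product of local rings.
Let $\eta=\sum_xxx^*$, summed over simple objects. Write $R=R_0\times R_1$, where $R_0$ is the product of the
local factors in which $\eta$ is a unit. The automorphism~$w$ fixes~$\eta$, so it preserves this
decomposition. The element $\eta^{-1}\sum_xx\otimes x^*$ is a separability idempotent for~$R_0$. Hence $R_0$ is
\'etale over~$\ZZ_\ell$.

We claim that $w$ is the identity on~$R_1$. The characters of~$R$ are the maps
$\xi_y\colon x\mapsto S_{xy}/S_{1y}$, for simple~$y$. They separate elements, they satisfy
$\xi_{wy}\circ w=\xi_y$, and $\xi_y(\eta)=|G|^2/d_y^2$. If $\xi_y$ factors through~$R_1$, then $\ell$
divides $|G|/d_y$. So $y$ is supported on a conjugacy class whose centralizer has order divisible by~$\ell$,
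that is, on a class which meets~$J$. Then $f_y$ vanishes on all pairs which generate a Sylow $p$-subgroup.
Lemma~\ref{chars} shows that $f_{wy}=f_y$, so $wy=y$. This proves the claim.

By Lemma~\ref{etale}(ii), the $\ell$-adic ring spectrum splits as $A_0\times A_1$ with $\pi_0A_i=R_i$. Lift~$w$
to the \'etale algebra~$A_0$ by Lemma~\ref{etale}(i), and use the identity on~$A_1$.

\emph{The Verlinde bundles.} We may assume that $\Sigma$ has boundary. Let $H$ be a finite quotient through which
$\Gamma$ acts on all the spaces $V_\lambda(\Sigma;\mathbf x)$, and on the sets $\Hom(\pi_1\Sigma,G)$ for a basepoint on each
boundary circle. By Lemma~\ref{sylow} it suffices to show that \eqref{trace} is unchanged when $\mathbf x$ is replaced
by~$w\mathbf x$, provided that the image of~$\gamma$ in~$H$ has order~$\ell^k$.

Call a bundle~$\rho$ on~$\Sigma_\gamma$ \emph{exceptional} if some $\partial_i\rho=(g,h)$ generates a Sylow
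$p$-subgroup~$U$. The terms of~\eqref{trace} which are not exceptional are unchanged, by Lemma~\ref{chars}(i).

Let $\rho$ be exceptional, and use the basepoint on the $i$th circle to write
$\pi_1\Sigma_\gamma=\pi_1\Sigma\rtimes\ZZ$. The generator of~$\ZZ$ maps to~$h$. Since $\gamma^{\ell^k}$ acts trivially on
$\Hom(\pi_1\Sigma,G)$, the element $h^{\ell^k}$ centralizes $\rho(\pi_1\Sigma)$. It is a nontrivial element of~$U$, because
$\ell\ne p$. So the whole image of~$\rho$ is~$U$. Hence $e_\lambda(\rho)=1$ in the canonical trivializations, and
Lemma~\ref{chars}(ii) applies on every boundary torus. The term of~$\rho$ for~$w\mathbf x$ is therefore the term
of~$F\rho$ for~$\mathbf x$. As $F$ permutes the exceptional bundles, the sum is unchanged.
\end{proof}

\subsection*{The equivalences}

\begin{proof}[Proof of Theorem~\ref{A}]
Since $N$ is odd, it has a factorization $N=N'N''$ into coprime factors with $u\equiv-1\pmod{N'}$ and
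$u\equiv1\pmod{N''}$. Write $b=b'b''$, where $b'$ agrees with~$b$ at the primes dividing~$N'$ and is~$1$
elsewhere. As $p^2\equiv-1\pmod N$, we have $(b')^2\lambda=u\lambda$. We show that
$\psi_{b'}\colon\Irr\cC_\lambda\to\Irr\cC_{u\lambda}$ is an $\ell$-equivalence for every~$\ell$.

If $\ell$ does not divide~$N'$, then $b'_\ell=1$ and Theorem~\ref{local} applies. If $\ell$ divides~$N'$, then
$b''_\ell=1$, and by~\eqref{w}
\[
 \psi_{b'}=\psi_{b''}^{-1}\circ F^*\circ w^{-1}.
\]
The three factors are $\ell$-equivalences: the first by Theorem~\ref{local}, the second because it is an isomorphism of
theories, and the third by Lemma~\ref{wl}. Now apply Lemma~\ref{fracture}.
\end{proof}

\section{Hyperbolic Manifolds}\label{s5}

\subsection*{Classes in $K_3$}

Fix a framing of~$M$. It lifts the fundamental class to stable homotopy. A representation
$\rho\colon\pi_1M\to SL_3(R)$ over a commutative ring gives a map from~$M$ to the infinite loop space $BGL(R)^+$.
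Evaluating on the fundamental class, we obtain $c(\rho)\in K_3(R)$, naturally in~$R$. For a representation into
$SL_2(R)/\{\pm1\}$ we define $c(\rho)$ using the adjoint representation. Over~$\CC$, the Borel regulator of this class
is a fixed nonzero multiple of the volume of~$\rho$, and it changes sign under complex conjugation; see~\cite{NY,Liu}.

By Quillen~\cite{Q}, $K_2(\FF_q)=0$, and $K_3(\FF_q)$ is cyclic of order $q^2-1$ and injects into
$K_3(\overline\FF_p)$. So $BSL(\FF_q)^+$ is 2-connected, $K_3(\FF_q)=H_3(SL(\FF_q);\ZZ)$, and $c(\rho)=\rho_*[M]$.
A character $\lambda\colon K_3(\FF_q)\to\mu_N$ therefore defines a class in $H^3(BG;\mu_N)$ for
$G=PSL_2(\FF_q)$. For this level, \eqref{Z} gives
\begin{equation}\label{Zu}
 Z_{u\lambda}(M)=\frac1{|G|}\sum_{\rho\colon\pi_1M\to G}\lambda\bigl(c(\rho)\bigr)^u .
\end{equation}
We show that few roots of unity occur in this sum, and that one of them can be given an order with many large prime factors.

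\begin{lemma}\label{few}
There is an integer~$d$, depending only on~$M$, such that for every~$q$ the class $c(\rho)$ takes at most $d$~values on
$\Hom\bigl(\pi_1M,SL_3(\FF_q)\bigr)$.
\end{lemma}

\begin{proof}
The scheme $\Hom(\pi_1M,SL_3)$ has finite type over~$\ZZ$. So there is a bound~$d$ on the number of irreducible components of its
geometric fibers. It suffices to show that $c$ is constant on each component over~$\overline\FF_p$.

Two points of a component lie in the image of a smooth connected affine curve $\operatorname{Spec}R$. Their classes are
specializations of one element of $K_3(R)$. This group is torsion, by Harder's theorem~\cite{Ha}. We may discard the
$p$-primary part, since $K_3(\overline\FF_p)$ has no $p$-torsion. The element then lifts to $K_4(R;\ZZ/r)$ for some~$r$ prime
to~$p$. By Suslin's rigidity theorem~\cite{S1}, all closed points of the curve induce the same map
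$K_4(R;\ZZ/r)\to K_4(\overline\FF_p;\ZZ/r)$.
\end{proof}

\begin{lemma}\label{large}
Suppose $M$ has a representation into $PSL_2(\CC)$ of nonzero volume. Let $\ell_1,\dots,\ell_k$ be distinct, sufficiently
large primes congruent to~$1$ modulo~$4$. Then there are an odd prime~$p$ and a representation
$\bar\rho\colon\pi_1M\to PSL_2(\FF_{p^2})$ such that, for every~$i$, the prime~$\ell_i$ divides $p^2+1$ and
$c(\bar\rho)$ is nonzero in $K_3(\FF_{p^2})/\ell_i$.
\end{lemma}

\begin{proof}
Volume is locally constant on the representation variety, so some representation~$\rho$ of nonzero volume is defined
over~$\Qb$. Choose a Galois number field $E\subset\CC$ and a ring $R=\cO_E[1/s]$ such that $\rho$ takes values in
$SL_2(R)/\{\pm1\}$. Let $\xi\in K_3(E)$ be the image of~$c(\rho)$, and let $\iota\in\Gal(E/\QQ)$ be complex conjugation.
The regulator shows that $\xi-\iota\xi$ has infinite order. In particular, $\iota\ne1$.

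The group $K_3(E)$ is finitely generated. We take the~$\ell_i$ so large that they are unramified in~$E$ and
$\xi-\iota\xi$ is nonzero in each $K_3(E)/\ell_i$. Put $\ell_*=\ell_1\cdots\ell_k$ and $E'=E(\mu_{\ell_*})$.

Soul\'e's Chern class~\cite{So} is a natural homomorphism from $K_3$ to $H^1_{\text{\'et}}(-;\ZZ/\ell_i(2))$ on rings in
which $\ell_i$ is invertible. It is injective on $K_3(E)/\ell_i$, by the theorem of Levine and
Merkurjev-Suslin~\cite{Le,MeS}. Restriction from $E$ to~$E'$ is also injective on this cohomology group, since the
abelian group $\Gal(E'/E)$ acts on $\ZZ/\ell_i(2)$ by a nontrivial character. So every $\zeta\in K_3(E)$ gives a homomorphism
\[
 \omega_\zeta\colon\Gal(\Qb/E')\longrightarrow\prod_i\ZZ/\ell_i(2),
\]
and each component of $\omega_{\xi-\iota\xi}$ is nonzero. As the~$\ell_i$ are distinct, $\omega_{\xi-\iota\xi}$ is surjective.

The fields $E$ and $\QQ(\mu_{\ell_*})$ are linearly disjoint. Choose $\sigma\in\Gal(\Qb/\QQ)$ with $\sigma|_E=\iota$ and
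$\chi(\sigma)^2\equiv-1\pmod{\ell_*}$. Then $\sigma^4$ fixes~$E'$. For $h\in\Gal(\Qb/E')$, naturality gives
$\omega_\zeta(\sigma h\sigma^{-1})=-\omega_{\iota\zeta}(h)$. Therefore
\[
 \omega_\xi\bigl((h\sigma)^4\bigr)=\sum_{j=0}^3\omega_\xi(\sigma^jh\sigma^{-j})+\omega_\xi(\sigma^4)
 =2\,\omega_{\xi-\iota\xi}(h)+\omega_\xi(\sigma^4).
\]
Choose $h$ so that every component of this element is nonzero.

Take a finite Galois extension of~$\QQ$ which contains~$E'$ and through whose Galois group $\omega_\xi$ factors. By
Chebotarev's theorem it has an unramified prime, lying over some $p\nmid2s\ell_*$, with Frobenius element~$h\sigma$. The
corresponding prime of~$E$ has residue field~$\FF_{p^2}$, and $p^2\equiv-1\pmod{\ell_*}$. Let $\bar\rho$ be the reduction
of~$\rho$ at this prime. By naturality, the Chern class of $c(\bar\rho)$ takes the value
$\omega_\xi\bigl((h\sigma)^4\bigr)$ on the Frobenius of~$\FF_{p^4}$. So $c(\bar\rho)$ is not divisible by any~$\ell_i$.
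\end{proof}

\subsection*{Separating the levels}

\begin{proof}[Proof of Theorem~\ref{B}]
Let $d$ be as in Lemma~\ref{few}, and choose $k$ with $2^k\ge nd$. Apply Lemma~\ref{large} with all $\ell_i>2d$, and again write
$\ell_*=\ell_1\cdots\ell_k$. This number divides $N=(p^2+1)/2$. Let $\lambda$ be a character of the cyclic group
$K_3(\FF_{p^2})$ of order~$\ell_*$. There are $2^k$ solutions of $u^2\equiv1\pmod{\ell_*}$, and each lifts to a solution
modulo~$N$. By Theorem~\ref{A}, the corresponding categories~$\cC_{u\lambda}$ are all $K$-equivalent.

Let $Y\subset\mu_{\ell_*}$ be the set of values of $\lambda(c(\rho))$. It has at most $d$~elements, and it contains the
primitive root $\zeta_0=\lambda(c(\bar\rho))$. By~\eqref{Zu}, $Z_{u\lambda}(M)$ is a linear combination of the elements
of~$Y^u=\{\zeta^u:\zeta\in Y\}$ with positive rational coefficients.

Mann's theorem~\cite{Ma} states that, in a minimal rational linear relation among $r$~roots of unity, the order of the ratio of
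any two has no prime factor larger than~$r$. Hence any set of at most $2d$ elements of~$\mu_{\ell_*}$ is linearly independent
over~$\QQ$. So $Z_{u\lambda}(M)=Z_{u'\lambda}(M)$ implies $Y^u=Y^{u'}$, and then $\zeta_0^{u'}\in Y^u$. As $\zeta_0$ is
primitive, this leaves at most $d$ possibilities for~$u'$ once $u$ is given. The $2^k$ levels therefore give at least
$2^k/d\ge n$ distinct values on~$M$.
\end{proof}

\end{document}
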